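\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lastprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ti}{\widetilde}

\title{Acyclic heaps of pieces: classification and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Coxeter graphs for which every fully commutative heap is acyclic. The connected ones are Green's star reducible graphs, one hyperbolic graph and, in characteristic other than $2$, one further family of circuits. We also prove that if a connected graph is not star reducible and lies outside four affine families, then only an exponentially small proportion of its fully commutative heaps can be dismantled.
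\end{abstract}

\maketitle

\section*{Introduction}

Viennot's heaps of pieces \cite{V} are labelled posets that encode words in partially commuting letters. Green \cite{G1} attached a linear map to each heap, and called the heap acyclic when this map is injective. He compared acyclicity with two combinatorial conditions: property P1, or dismantlability, which comes from the work of Fan \cite{F}, and property P2, which is the simply laced case of Stembridge's full commutativity \cite{S}. A class of heaps in which P2 implies P1 is called regular.

The main results of \cite{G2} are a list of the regular classes, and a proof that a class is regular exactly when its heaps with property P2 are strongly acyclic, meaning that they are acyclic and remain so after any one vertex is deleted. In \cite{G3}, Green extended the list to arbitrary Coxeter graphs, where the analogue of regularity is called star reducibility. The acyclicity of fully commutative heaps is the starting point for the results of that paper on Kazhdan--Lusztig bases. Outside the list, the elements that admit no reduction have been described in the classical affine types: by Fan and Green \cite{FG} in type $\ti A$, by Ernst \cite{E} in type $\ti C$ (for a more restrictive kind of reduction), and by Biagioli, Costantini and Sasso \cite{BCS} in types $\ti B$ and $\ti D$.

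We strengthen the results of \cite{G2} and the classification in \cite{G3} in two ways. Theorem \ref{thmA}, proved in \S4, determines over every field the Coxeter graphs whose fully commutative heaps are all acyclic. In particular, the word ``strongly'' can be removed from Green's characterization of regularity if the field has characteristic $2$, and cannot be removed otherwise.

Theorem \ref{thmB}, proved in \S5, measures how badly dismantlability fails. For a connected graph outside his list, Green's theorem gives one fully commutative heap that cannot be dismantled. We show that a positive proportion of the fully commutative heaps admit no reduction at all, and that the dismantlable ones form an exponentially small proportion, with exactly four families of exceptions. Both theorems rest on a result in \S3, which implies that, outside these families, a large fully commutative heap can be made irreducible by changing a bounded number of vertices at each end.

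\section{Preliminaries}

Throughout, $X$ is a finite connected Coxeter graph. Its nodes are called \emph{pieces} and form the set $P$. Its edges are called \emph{bonds}, and we write $s\sim t$ if $s$ and $t$ are joined by a bond, of strength $m(s,t)\in\{3,4,\dots,\infty\}$. A bond is \emph{strong} if its strength is at least $4$. The path with successive strengths $m_1,\dots,m_r$ is denoted by $[m_1,\dots,m_r]$. An affine graph with subscript $l$ has $l+1$ nodes.

\subsection{Heaps}

The \emph{heap} of a word $s_1\cdots s_n$ in $P$ is the poset with \emph{vertices} $x_1,\dots,x_n$, where $x_i$ has label $s_i$, whose order is generated by the relations $x_i<x_j$ for $i<j$ with $s_i=s_j$ or $s_i\sim s_j$. Heaps are taken up to isomorphism of labelled posets. Two words have the same heap exactly when they differ by interchanges of consecutive, distinct, nonadjacent pieces, so heaps form a cancellative monoid under concatenation \cite{V}. We specify heaps by words, and use parentheses to group commuting pieces.

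If $E=AFB$, then $A$ is a \emph{prefix} and $F$ is a \emph{factor} of $E$. Prefixes correspond to order ideals, and factors to convex subsets. The ideal generated by a vertex or set of vertices $Y$ is written $\dn Y$. We write $|E|$ for the number of vertices of $E$, and $E^*$ for the heap of the reversed word. The sets of labels of the minimal and maximal vertices are $\LL(E)$ and $\RR(E)$, respectively. A vertex labelled $s$ is an \emph{$s$-vertex}, and a heap is \emph{trivial} if it is an antichain.

\subsection{Fully commutative and dismantlable heaps}

\begin{definition}
An \emph{$s$-gap} is a pair $(x,x')$ of consecutive $s$-vertices $x<x'$. (Gaps are called edges in \cite{G1,G2}.) Its \emph{contents} are the vertices $u$ with $x<u<x'$ whose labels are adjacent to $s$.

A \emph{braid chain} is a chain $x_1<\dots<x_m$, labelled alternately by two pieces $s\sim t$ with $m=m(s,t)<\infty$, such that each $(x_i,x_{i+2})$ is a gap whose only content is $x_{i+1}$. A heap is \emph{fully commutative}, or \emph{FC}, if every gap has a content and there is no braid chain.
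\end{definition}

Braid chains are the same as convex alternating chains of length $m(s,t)$. By Stembridge's criterion \cite{S}, the FC heaps are therefore the heaps of the fully commutative elements of the Coxeter group of $X$. Factors and reverses of FC heaps are FC.

\begin{definition}
Suppose that $x$ is the only vertex strictly above a vertex $y$, or the only vertex strictly below $y$, and that $x$ and $y$ have different labels. The deletion of $x$ is then called a \emph{reduction}. A heap is \emph{dismantlable} if some sequence of reductions makes it trivial. The graph $X$ is \emph{star reducible} if all its FC heaps are dismantlable.

A heap $E$ is \emph{right irreducible} if no vertex has exactly one vertex strictly above it. It is \emph{irreducible} if $E$ and $E^*$ are both right irreducible.
\end{definition}

An FC heap is irreducible if and only if it admits no reduction. Dismantlability is property P1 of \cite{G2}. When $X$ has no strong bond, being FC is property P2, and $X$ is star reducible if and only if it is the concurrency graph of a regular class.

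\begin{example}\label{exK0}
Number the pieces of $[3,5,3]$ as $1,2,3,4$ along the path. The heap $K_0=(13)\,2\,3\,(24)$ is FC, irreducible and nontrivial, so this graph is not star reducible.
\end{example}

\subsection{Acyclic heaps}

\begin{definition}[\cite{G1}]
Fix a field $k$. Let $\partial_E$ be the linear map from the $k$-span of the gaps of $E$ to the $k$-span of its vertices that sends each gap to its \emph{boundary}, the sum of its contents. Put $h(E)=\dim\ker\partial_E$. The heap $E$ is \emph{acyclic} if $h(E)=0$.
\end{definition}

\begin{lemma}\label{hlem}
\leavevmode
\begin{enumerate}
\item[(i)] Reductions preserve $h$. In particular, dismantlable heaps are acyclic.
\item[(ii)] If $s\sim t$, then $h(A\,sts\,B)=h(A\,s\,B)$ for all heaps $A$ and $B$.
\item[(iii)] If $F_1,\dots,F_j$ are convex subsets of $E$, no two of which share a gap, then $h(E)\ge\sum_i h(F_i)$.
\end{enumerate}
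\end{lemma}

\begin{proof}
Part (i) is the argument of \cite[Proposition 2.2.3]{G1}. If $x$ is the only vertex below $y$ and their labels differ, then the gap beginning at $x$, if there is one, is the unique gap with content $y$. It therefore has coefficient zero in every element of the kernel. Part (ii) is \cite[Lemma 2.3.5]{G1}. Part (iii) holds because a gap of a convex subset is a gap of $E$ with the same contents.
\end{proof}

We say that vertices $v_1,\dots,v_{2j}$ form an \emph{even cycle} if there are distinct gaps with boundaries $v_1+v_2,\ v_2+v_3,\ \dots,\ v_{2j}+v_1$. The alternating sum of these gaps shows that the heap is not acyclic over any field.

\subsection{Statement of main results}

We take the following classification as known. The simply laced case is \cite[Theorem 1.5.2]{G2}.

\begin{theorem}[Green {\cite[Theorem 6.3]{G3}}]\label{green}
The graph $X$ is star reducible if and only if it is a complete graph (with any strengths), or has one of the following types: $A_l$, $B_l=[4,3,\dots,3]$, $D_l$, $E_l$ (any $l\ge6$), $F_l=[3,4,3,\dots,3]$, $H_l=[5,3,\dots,3]$, $\ti A_l$ ($l$ even), $\ti C_l$ ($l$ odd), $\ti E_6$, or $[3,3,4,3,3]$.
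\end{theorem}

\begin{theorem}\label{thmA}
For any finite connected Coxeter graph $X$ and any field $k$, the following are equivalent:
\begin{enumerate}
\item[(i)] every FC heap is acyclic;
\item[(ii)] for every $\gamma>0$, only finitely many FC heaps satisfy $h(E)\ge\gamma|E|$;
\item[(iii)] $X$ is star reducible, or $X=[3,5,3]$, or $\operatorname{char}k\ne2$ and $X$ has type $\ti A_{4j+1}$ for some $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{definition}
We call $X$ \emph{borderline} if it has type $\ti A_l$ ($l\ge3$ odd), $\ti B_l$ ($l\ge4$ even), $\ti C_l$ ($l\ge2$ even) or $\ti D_l$ ($l\ge5$ odd).
\end{definition}

Let $f_n$ be the number of FC heaps with $n$ vertices, and let $d_n$ be the number of these that are dismantlable.

\begin{theorem}\label{thmB}
Let $X$ be a finite connected Coxeter graph that is not star reducible. There is a constant $\gamma>0$ such that the following hold for all sufficiently large $n$.
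\begin{enumerate}
\item[(i)] Among the FC heaps with at most $n$ vertices, the proportion that are irreducible is at least $\gamma$.
\item[(ii)] If $X$ is borderline, then $\gamma\le d_n/f_n\le1-\gamma$.
\item[(iii)] If $X$ is not borderline, then $d_n/f_n\le e^{-\gamma n}$.
\item[(iv)] If $X$ is neither borderline nor $[3,5,3]$, then all but at most $e^{-\gamma n}f_n$ of the FC heaps $E$ with $n$ vertices satisfy $h(E)\ge\gamma n$ over every field.
\end{enumerate}
\end{theorem}

The orders of magnitude in (iii) and (iv) cannot be improved in general. We always have $h(E)\le|E|$, and if $X$ contains a circuit, then a word that runs round it shows that $d_n/f_n\ge|P|^{-n}$.

In the setting of \cite{G2}, the two theorems give the following characterizations at once.

\begin{corollary}
For a class of heaps with finite connected concurrency graph, the following are equivalent:
\begin{enumerate}
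\item[(i)] the class is regular;
\item[(ii)] every heap with property P2 is acyclic over $\mathbb F_2$;
\item[(iii)] only finitely many heaps with property P2 are irreducible;
\item[(iv)] for every $\epsilon>0$, we have $d_n\ge(1-\epsilon)f_n$ for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{growth}
The number of irreducible FC heaps with at most $n$ vertices is bounded if $X$ is star reducible. It grows linearly if $X$ is any other affine graph or is $[7,3]$. It grows exponentially in all remaining cases.
\end{corollary}

\section{Constructing fully commutative heaps}

\subsection{Free pieces}

\begin{definition}
A heap $A$ is \emph{pointed at $s$} if $\RR(A)=\{s\}$. A piece $t$ is \emph{free} in $A$ if it does not occur in $A$, or if at least two vertices with labels adjacent to $t$ lie above the last $t$-vertex. A set of pieces is free if each of its members is.
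\end{definition}

\begin{lemma}\label{moves}
Let $A$ be an FC heap and let $s\sim t$.
\begin{enumerate}
\item[(i)] If $t$ is free in $A$, then $At$ is FC. More generally, $Aw$ is FC for every alternating word $w=tst\cdots$ of length at most $m(s,t)-2$.
\item[(ii)] If $t\notin\RR(A)$, then $t$ is free in $As$. A free piece stays free when other pieces are appended.
\item[(iii)] If $A$ is pointed at $s$, then $At$ is pointed at $t$, and all neighbours of $t$ other than $s$ are free in $At$.
\item[(iv)] If $A$ is pointed at $s$, and $y,z$ are distinct nonadjacent neighbours of $s$, then $A(yz)$ is right irreducible and $\RR(A(yz))=\{y,z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), every new gap has a content. A braid chain $x_1<\dots<x_m$ in $Aw$ must end in $w$. The gap ending at the first vertex of $w$, if there is one, has at least two contents, so this vertex is not $x_i$ for any $i\ge3$. Hence $x_m$ is a later vertex of $w$, and $x_{m-1}$ is the vertex of $w$ before it. The chain is thus labelled by $s$ and $t$, and at least $m-1$ of its vertices lie in $w$. This is impossible.

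In (ii), the last $t$-vertex of $A$, if there is one, is covered by a vertex with an adjacent label, and the new $s$-vertex is a second vertex of the required kind. The other assertion of (ii) is clear, and (iii) follows from (ii). In (iv), both new vertices lie above every vertex of $A$.
\end{proof}

By (i) and (iii), if $A$ is pointed at $s$ and $t\sim s$ is free, we may go on appending the pieces of any non-backtracking walk that starts from $s$ along the bond to $t$. The resulting heaps are FC.

\subsection{Gluing}

Suppose that $\RR(A)=\LL(B)$, and let $T$ be the trivial heap with this set of labels. Write $A=A'T$ and $B=TB'$, and define $A\diamond B=A'TB'$. This is a variant of the double of a heap in \cite[\S2.1]{G2}, and the next lemma should be compared with \cite[Lemma 2.3.1]{G2}.

\begin{lemma}\label{glue}
If $A$ and $B$ are irreducible FC heaps with $\RR(A)=\LL(B)$, then $A\diamond B$ is an irreducible FC heap. We have $\LL(A\diamond B)=\LL(A)$, $\RR(A\diamond B)=\RR(B)$ and $h(A\diamond B)\ge h(A)+h(B)$.
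\end{lemma}

\begin{proof}
A gap $(x,x')$ that lies in neither $A$ nor $B$ has $x\in A'$ and $x'\in B'$. Its contents include the upper covers of $x$ in $A$ and the lower covers of $x'$ in $B$, and there is at least one of each. If it had only one content, that vertex would lie in $T$ and would be the only vertex of $A$ above $x$. Since $A$ is irreducible, the gap has at least two contents.

A braid chain that lies in neither $A$ nor $B$ starts in $A'$, ends in $B'$ and meets $T$ at most once, so one of its gaps is of the kind just considered. This is impossible, so $A\diamond B$ is FC.

A vertex of $A'$ has at least two vertices above it in $A$, and a vertex of $B$ has the same vertices above it in $A\diamond B$ as in $B$. This and the symmetric statement give irreducibility and the formulae for $\LL$ and $\RR$. The inequality follows from Lemma \ref{hlem}(iii).
\end{proof}

For an irreducible FC heap $K$, put $K^{[j]}=K\diamond K^*\diamond K\diamond\cdots$, with $j$ terms. This is an irreducible FC heap, and
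\begin{equation}\label{powers}
|K^{[j]}|\le j|K|,\qquad h(K^{[j]})\ge j\,h(K).
\end{equation}
If $K$ is nontrivial, then $K^{[j]}$ is a proper prefix of $K^{[j+1]}$.

\begin{definition}
An FC heap $D$ is \emph{extendable} if there is an infinite word $\omega$ such that $Dw$ is FC for every finite initial segment $w$ of $\omega$.
\end{definition}

\begin{remark}\label{empty}
If $X$ is not star reducible, we obtain a nontrivial irreducible FC heap $K$ by reducing a non-dismantlable one as far as possible. The heaps $K^{[j]}$ then show that the empty heap is extendable. In particular, $f_n\ge1$ for all $n$.
\end{remark}

\subsection{Obstructions}

\begin{definition}
If $X\neq[3,5,3]$, an \emph{obstruction} is an irreducible FC heap that is not acyclic over any field. If $X=[3,5,3]$, the only obstruction is by definition the heap $K_0$ of Example \ref{exK0}.
\end{definition}

\begin{lemma}\label{obs}
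An FC heap that has an obstruction as a factor is not dismantlable.
\end{lemma}

\begin{proof}
If $X\ne[3,5,3]$, use Lemma \ref{hlem}(i) and (iii). Otherwise it is enough to show that no reduction deletes a vertex $x$ of a convex copy of $K_0$. By symmetry, suppose that $x$ is the only vertex below $y$. Then $x$ is minimal in $K_0$, and $y$ is labelled $2$ or $4$. The copy of $K_0$ has vertices with both these labels above $x$, so it contains $y$ by convexity. This contradicts the irreducibility of $K_0$.
\end{proof}

\subsection{Tails and mirrors}

In \S2.4 we assume that $X$ is a tree.

\begin{definition}
A \emph{tail at $c$} is a path $c,b_1,\dots,b_q$, with $q\ge1$ and no strong bond, such that no $b_i$ has a neighbour off the path. We say that $b_1$ \emph{begins} the tail. A \emph{mirror at $c$} is a set $M$ consisting either of two neighbours of $c$, or of one neighbour that does not begin a tail at $c$.

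We attach a heap $Q_M$ to each mirror. If $M=\{y,z\}$, put $Q_M=(yz)$. If $M=\{t\}$ and $m(c,t)\ge4$, put $Q_M=t$. If $M=\{t\}$ and $m(c,t)=3$, there is a mirror $M'$ at $t$ that does not contain $c$; choose one, and put $Q_M=t\,Q_{M'}\,t$. The recursion ends because it moves away from $c$.
\end{definition}

\begin{lemma}\label{mirror}
Let $A$ be an FC heap, pointed at $c$, in which a mirror $M$ at $c$ is free. Then $AQ_Mc$ is FC and pointed at $c$, and every neighbour of $c$ outside $M$ is free in it.
\end{lemma}

\begin{proof}
In the first two cases of the definition, use Lemma \ref{moves}(i) and (ii). In the third, $At$ is FC and pointed at $t$, with $M'$ free. By induction $AtQ_{M'}t$ is FC and pointed at $t$, with $c$ free. Now append $c$.
\end{proof}

From now on, $s^{(i)}$ denotes the $i$-th lowest $s$-vertex of the heap under discussion.

\begin{lemma}\label{three}
Let $M$ be a mirror at $c$, and let $Q=Q_M$. The following are obstructions:
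\begin{enumerate}
\item[(i)] $(yz)\,c\,Q\,c\,(yz)$, where $y,z$ are distinct neighbours of $c$ outside $M$;
\item[(ii)] $(ct')\,tc\,Q\,ct\,(ct')$, where $t\notin M$, $m(c,t)\ge4$ and $t'\ne c$ is a neighbour of $t$;
\item[(iii)] $(ty)\,ctc\,Q\,ctc\,(ty)$, where $t\notin M$, $m(c,t)\ge5$ and $y\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reading from left to right, Lemmas \ref{moves} and \ref{mirror} show that each heap is FC and right irreducible. Each is equal to its reverse, so it is irreducible.

In (i), the $y$-gap and the $z$-gap have the same boundary. In (ii), the first and last $c$-gaps have boundaries $t^{(1)}$ and $t^{(2)}$, and the $t'$-gap has boundary $t^{(1)}+t^{(2)}$. In (iii), the sum of the three $t$-gaps has boundary $c^{(1)}+\dots+c^{(4)}$, and so does the sum of the first and last $y$-gaps.
\end{proof}

\section{Extending a heap to meet an obstruction}

Throughout \S3, we assume that $X$ is neither star reducible nor borderline. We shall prove Proposition \ref{key} by cases, according to the shape of $X$. Several of the obstructions are built from the heaps used in \cite[\S\S3.3--3.4]{G2} to disprove regularity; see also \cite[\S6]{G3} for graphs with strong bonds. The additional work is to obtain heaps that are not acyclic, and to reach them from an arbitrary extendable heap.

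\subsection{Accessible heaps}

\begin{proposition}\label{key}
For every extendable heap $D$ there is a right irreducible heap $V$, containing every piece at least twice, such that $DV$ is FC and $\RR(V)=\LL(K)$ for some obstruction $K$.
\end{proposition}

Fix $D$ and an infinite word $\omega$ that extends it. We may assume that every piece occurs infinitely often in $\omega$. Indeed, suppose that $z$ occurs finitely often and that a neighbour $s$ of $z$ occurs infinitely often. Insert infinitely many letters $z$ into $\omega$ after the last existing one, with at least two letters $s$ between each new $z$ and the previous $z$. Old gaps keep their old contents, and new gaps have at least two contents. So no new vertex lies in a braid chain, and all the prefixes are still FC. Since $X$ is connected, repeating this step proves the claim.

Let $\Omega$ be the infinite heap $D\omega$. Let $D_1=Dw$, where $w$ is an initial segment of $\omega$ that contains every piece at least twice. A vertex of $\Omega$ is \emph{late} if it lies strictly above every vertex of $D_1$, and a gap is late if its ends are. As $X$ is connected, all but finitely many vertices are late.

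\begin{definition}
A finite FC heap is \emph{accessible} if it has $D_1$ as a prefix. An accessible heap $A$ is \emph{terminal} if it is right irreducible and $\RR(A)=\LL(K)$ for some obstruction $K$. A neighbour of $c$, or a set of neighbours of $c$, \emph{can be freed at $c$} if it is free in some accessible heap that is pointed at $c$.
\end{definition}

An accessible heap need not be a prefix of $\Omega$. If $DV$ is terminal, then $V$ contains every piece at least twice, and hence contains all the maximal vertices of $DV$. So Proposition \ref{key} will follow once we find a terminal heap.

\begin{lemma}\label{trunc}
Let $Y$ be a set of contents of a late $c$-gap. Suppose that $|Y|\ge2$, or that $Y$ consists of all the contents. Then the set of neighbours of $c$ that label no vertex of $Y$ can be freed at $c$.

Consequently, if the neighbours of $c$ are partitioned into two sets, neither of which can be freed at $c$, then every late $c$-gap has exactly one content with label in each set.
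\end{lemma}

\begin{proof}
If $|Y|\ge2$, then $c$ is free in $\dn Y$. If $Y$ consists of all the contents, then $(\dn Y)c$ is a prefix of $\Omega$. In both cases $(\dn Y)c$ is accessible and pointed at $c$. The maximal vertices of $\dn Y$ lie in $Y$, so Lemma \ref{moves}(ii) gives the first assertion. In the situation of the second, a late $c$-gap can therefore have neither two contents with labels in the same set, nor all its contents with labels in the same set.
\end{proof}

\subsection{Circuits}

\begin{lemma}\label{circuits}
If $X$ contains a circuit, then there is a terminal heap.
\end{lemma}

\begin{proof}
We first find a chordless circuit $1,2,\dots,r$ for which one of the following holds:
\begin{enumerate}
\item[(a)] some piece $0$ off the circuit is adjacent to $1$ and to no other piece of the circuit;
\item[(b)] $r\le4$, and some piece $0$ off the circuit is adjacent to $1$ and $r-1$ and to no other piece of the circuit;
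\item[(c)] $X$ is the circuit, $r\ge4$ and $m(1,2)\ge4$.
\end{enumerate}
If $X$ contains a triangle, take a maximal complete subgraph containing it. Since $X$ is connected and not complete, some piece $0$ is adjacent to some but not all of the pieces of this subgraph, and lies outside it. This gives (a) or (b) with $r=3$. Otherwise take a shortest circuit. If it is all of $X$, it has a strong bond, because $X$ is neither star reducible nor borderline; this gives (c). If not, take an outside piece $0$ adjacent to it. By minimality of $r$, either $0$ has just one neighbour on the circuit, or $r=4$ and it has two opposite ones. This gives (a) or (b).

Next we free some piece of the circuit at an adjacent piece of the circuit. In cases (a) and (b), take a late $1$-gap with a content labelled $0$. Let $Y$ consist of this vertex and one other content, if there is another. By Lemma \ref{trunc}, either $2$ or $r$ can be freed at $1$. In case (c), take a late $2$-gap $(x,x')$. If it has only one content, Lemma \ref{trunc} frees $1$ or $3$ at $2$. Otherwise $(\dn x')1$ is FC by Lemma \ref{moves}(i), applied to the word $21$, and it frees $r$ at $1$.

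We can now append pieces that run round the circuit indefinitely in one direction. Each of (a), (b) and (c) is preserved by some reflection of the circuit, so we may assume that the direction is $r,r-1,\dots,1$. In cases (a) and (b) we stop at $1$ and append $(0r)$. In case (c) we stop at $2$ and append $1\,(2r)$. By Lemma \ref{moves}, the result is accessible and right irreducible. It remains to find an obstruction $K$ with $\LL(K)=\{0,r\}$ in cases (a) and (b), and with $\LL(K)=\{2,r\}$ in case (c). Put $w=12\cdots r$.

\emph{Case} (a). The heap $L_j=(0r)\,w^j\,1\,(02)$, for $j\geq 1$, is irreducible. It is FC because all its gaps have at least two contents.

If $r=3$, take $K=L_1$. The vertices $1^{(1)},2^{(1)},3^{(2)},1^{(2)}$ form an even cycle.

If $r=5$, take $K=L_5$. The vertices not labelled $0$ form a chain $v_0<\dots<v_{27}$, and the gap $(v_{i-1},v_{i+4})$ has boundary $v_i+v_{i+3}$ for $1\le i\le23$. Modulo these boundaries, $v_{i+15}\equiv-v_i$ for $i=1,6,11$. Their span therefore contains $v_1+v_6+v_{11}+v_{16}+v_{21}+v_{26}$, which is the boundary of the $0$-gap.

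For other $r$, take $K=L_1\diamond L_1^*$, and let $u<u'$ be its two vertices labelled $r-1$. The $0$-gaps and $r$-gaps have boundaries
\[
u+1^{(1)},\quad 1^{(1)}+1^{(2)},\quad 1^{(2)}+1^{(3)},\quad 1^{(3)}+1^{(4)},\quad 1^{(4)}+u'.
\]
If $r\ge6$, the $(r-2)$-gap has boundary $u+u'$, which completes an even cycle. If $r=4$, the $2$-gaps have boundaries $u+1^{(2)}$ and $1^{(3)}+u'$, so seven gaps have boundaries in the span of six vertices.

\emph{Case} (b). Take $K=(0r)\,1\,2\cdots(r-1)\,(0r)$. It is irreducible, and it has exactly two gaps, which have the same two contents.

\emph{Case} (c). Take $K=(2r)\,w\,121\,w^*\,(2r)$, which is FC and irreducible by Lemma \ref{moves}. Repeated use of Lemma \ref{hlem}(ii) gives $h(K)=h((2r)\,1\,(2r))=1$.
\end{proof}

\subsection{Two lemmas on trees}

For the rest of \S3, $X$ is a tree.

\begin{lemma}\label{tail}
Let $c,b_1,\dots,b_q$ be a tail at $c$. There are a neighbour $a\ne b_1$ of $c$ and an accessible heap $A$ such that $\RR(A)=\{a,b_1\}$, $c$ is free in $A$, and $b_2$ is free in $A$ if $q\ge2$. Hence $Ac$ is accessible and pointed at $c$, and all neighbours of $c$ other than $a$ and $b_1$ are free in it.
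\end{lemma}

\begin{proof}
Put $b_0=c$. We claim that for each $i$, infinitely many $b_i$-gaps of $\Omega$ have no content labelled $b_{i+1}$. For $i=q$ the condition is vacuous. If $i\ge1$, such a gap has at least two contents labelled $b_{i-1}$, because $m(b_{i-1},b_i)=3$. It therefore encloses a $b_{i-1}$-gap with no content labelled $b_i$. The claim follows by descending induction.

Choose a late $c$-gap $(x_0,x)$ with no content labelled $b_1$. The next $c$-gap has a content $u$ with some label $a\ne b_1$. For otherwise it would enclose a $b_1$-gap all of whose contents are labelled $b_2$, and continuing in this way we would reach a $b_q$-gap with no contents.

Since $X$ is a tree, any $b_1$-vertex below $u$ lies below a $c$-vertex that is below $u$. It is therefore below $x$, and hence below $x_0$. So $b_1$ is free in $\dn u$. By Lemma \ref{moves}, the heap $A=(\dn u)b_1$ has the stated properties.
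\end{proof}

\begin{lemma}\label{criteria}
Let $M$ be a mirror at $c$. There is a terminal heap in each of the following situations:
\begin{enumerate}
\item[(i)] $c$ has two neighbours $y,z\notin M$, and either $M$ or $\{y,z\}$ can be freed at $c$;
\item[(ii)] $c$ has a neighbour $t\notin M$ with $m(c,t)\ge4$, and either $t$ is not a leaf or $m(c,t)\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), Lemma \ref{mirror} shows that $\{y,z\}$ can be freed in either case. Append $(yz)$ and use Lemma \ref{three}(i).

For (ii), we first find a late $t$-vertex $u$ such that $(\dn u)c$ is FC. This can fail only through a braid chain, labelled by $c$ and $t$, that ends with $u$ and the new vertex. If $t$ has a neighbour $t'\ne c$, let $u$ be the upper end of a late $t$-gap with a content labelled $t'$. There is then no such chain, because $m(c,t)\ge4$. If $m(c,t)\ge5$, try any $t$-vertex $u$ that lies above two late $c$-vertices. If a braid chain appears, it includes a late $c$-gap of $\Omega$ whose only content is a $t$-vertex, and we take that vertex for $u$ instead.

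The mirror $M$ is free in $(\dn u)c$. By Lemma \ref{mirror}, there is an accessible heap $A$, pointed at $c$, in which $t$ is free. If $t'$ exists, then $A\,t\,(ct')$ is terminal, by Lemmas \ref{moves} and \ref{three}(ii). If $m(c,t)\ge5$ and $y\in M$, then $A\,tc\,(ty)$ is terminal, by Lemmas \ref{moves} and \ref{three}(iii).
\end{proof}

\subsection{Branch points}

\begin{lemma}\label{star}
If $X$ consists of three tails at a piece $c$, then there is a terminal heap.
\end{lemma}

\begin{proof}
Call the tails $a$, $b$ and $d$, with pieces $a_i$, $b_i$ and $d_i$. Since $X$ is not of type $D$, $E$ or $\ti E_6$, some tail $b$ has length at least $3$, and if one tail has length $1$, then both the others have length at least $3$. Apply Lemma \ref{tail} to $b$, and name the other two tails suitably. We obtain an accessible heap $A$, pointed at $c$, in which $b_2$ and $d_1$ are free.

If $a$ has length $1$, then $A\,b_2b_1d_1c$ is accessible and pointed at $c$, and $d_2$ and $a_1$ are free in it. This is the same situation with the tails renamed. So we may assume that $a$ has length at least $2$.

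The heap $A\,b_2\,(b_3b_1d_1)$ is accessible and right irreducible, and its maximal vertices are labelled $b_3,b_1,d_1$. If $d$ has length at least $2$, put
\[
K=(b_3b_1d_1)(b_2c)(b_1a_1)(ca_2)(a_1d_1)(cd_2)(b_1d_1)(b_2c)(b_3b_1a_1).
\]
Otherwise $a_3$ exists, and we put $K=L\diamond L^*$, where
\[
L=(b_3b_1d_1)(b_2c)(b_1a_1)(ca_2)(d_1a_1a_3).
\]
The two displayed heaps come from \cite[\S3.4]{G2}. They are irreducible, and each of their gaps has two contents. For either choice of $K$, the vertices $b_2^{(1)},c^{(1)},c^{(2)},c^{(3)},c^{(4)},b_2^{(2)}$ form an even cycle. So $K$ is an obstruction with $\LL(K)=\{b_3,b_1,d_1\}$.
\end{proof}

We divide a graph of type $\ti B_l$ ($l\ge3$) or $\ti D_l$ ($l\ge5$) into \emph{columns} $C_0,\dots,C_{p+1}$. Here $C_0$ consists of the two leaves of a fork, $C_i=\{g_i\}$ for $1\le i\le p$, where $g_1,\dots,g_p$ is the path of non-leaves starting from that fork, and $C_{p+1}$ consists of the remaining leaf or leaves. Thus $p=l-2$ in type $\ti B_l$ and $p=l-3$ in type $\ti D_l$. The graph is borderline exactly when $p$ is even.

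\begin{lemma}\label{branch}
If some piece has at least three neighbours, then there is a terminal heap.
\end{lemma}

\begin{proof}
Suppose that there is none. If a piece $c$ had four or more neighbours, then Lemma \ref{trunc}, with $|Y|\le2$, would free two of them. Two others would form a mirror, contrary to Lemma \ref{criteria}(i). So every piece has at most three neighbours.

Let $c$ be any piece with three neighbours $y,z,t$. By Lemma \ref{star}, we may assume that $\{t\}$ is a mirror at $c$. We claim that $y$ and $z$ are leaves, joined to $c$ by bonds of strength $3$. By Lemma \ref{criteria}(i), neither $\{t\}$ nor $\{y,z\}$ can be freed at $c$. By Lemma \ref{trunc}, a late $c$-gap with a content labelled $z$ has none labelled $y$, so $y$ can be freed at $c$. Lemma \ref{criteria}(i) now shows that $\{y\}$ is not a mirror, so $y$ begins a tail. Suppose that this tail has a second piece $y'$, and take $a$ and $A$ from Lemma \ref{tail}. If $a=z$, then $Ac$ frees $t$ at $c$. If $a=t$, then $y'$ and $z$ are free in $Ac$, and $Ac\,y'yz\,c$ frees $t$ at $c$. Both are impossible. The claim follows for $y$, and by symmetry for $z$.

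Now walk from $c$ through $t$ until we first meet another branch point or a strong bond. In the first case, the claim shows that $X$ has type $\ti D$. In the second, there is a mirror at the near end of the bond, on the side from which we came, and Lemma \ref{criteria}(ii) shows that $X$ has type $\ti B$. As $X$ is not borderline, $p$ is odd.

For $1\le i\le p$, both $C_{i-1}$ and $C_{i+1}$ are mirrors at $g_i$. If either could be freed at $g_i$, then $C_{i-1}$ could, by Lemma \ref{mirror}. Walking to $g_1$ would then free $C_0$, contrary to Lemma \ref{criteria}(i). By Lemma \ref{trunc}, every late $g_i$-gap has exactly one content in each adjacent column.

So, with finitely many exceptions, the vertices of $\Omega$ in two adjacent columns form a chain in which the columns alternate. Working from $C_0$ to $C_{p+1}$, we can give these vertices integer heights that increase by $1$ at each step of each such chain. Grouping the sufficiently high vertices by height, we obtain
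\[
\Omega=D_2\,T_0T_1T_2\cdots,
\]
where $D_2$ is accessible and $T_j$ is a trivial heap with one vertex in each column $C_i$ such that $i\equiv j\pmod2$.

Since $p$ is odd, both end columns are even. Hence $D_2T_0T_1T_2$ is right irreducible, with maximal vertices $T_2$, and $K=T_2T_3\cdots T_{2j}$ is irreducible for $j\ge2$. (In type $\ti D$, these heaps $K$ are the ``candies'' of \cite{BCS}.) The heap $K$ has at least $j(p+3)/2-|P|$ gaps in even columns, and their boundaries lie in the span of its $(j-1)(p+1)/2$ vertices in odd columns. For large $j$ it is therefore an obstruction. So $D_2T_0T_1T_2$ is terminal, which is a contradiction.
\end{proof}

\subsection{Paths}

\begin{lemma}\label{paths}
If $X$ is a path, then there is a terminal heap.
\end{lemma}

\begin{proof}
Suppose first that $X$ has at least two strong bonds. Given any two of them, each provides a mirror at the nearer end of the other. So Lemma \ref{criteria}(ii) applies unless $X=[4,3,\dots,3,4]$. This graph has type $\ti C$, and is star reducible or borderline.

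As $X$ is not of type $A$, we may now assume that there is exactly one strong bond. Write the path as
\[
a_p,\dots,a_1,s,t,b_1,\dots,b_q,
\]
with $p\le q$ and $m=m(s,t)\ge4$. By Theorem \ref{green} we have $q\ge1$; moreover $p\ge1$ if $m=5$, while $p\ge2$ and $q\ge3$ if $m=4$. Lemma \ref{tail} gives an accessible heap $A$ with $\RR(A)=\{s,b_1\}$, in which $t$ is free, as is $b_2$ if it exists. In each case below, the stated extension of $A$ is FC by Lemma \ref{moves}, and is right irreducible.

\emph{The case $m\ge6$.} Use the extension $A\,tst\,(sb_1)$. The heap $K=(sb_1)\,tst\,(sb_1)$ is FC and irreducible, and $h(K)=h((sb_1)\,t\,(sb_1))=1$.

\emph{The case $m=5$.} Rename $a_1,s,t,b_1,\dots$ as $1,2,3,4,\dots$, and use the extension $A\,3\,2\,(13)$. If $q=1$, then $X=[3,5,3]$, and the obstruction is $K_0$. Otherwise let $L=(13)\,2\,3\,(24)(135)$. This heap is irreducible. It is FC because its only gaps with a single content are the two belonging to a chain labelled $3,2,3,2$. In $L^*\diamond L$ there are seven gaps with odd labels and only six vertices with even labels. So $L\diamond L^*\diamond L$ is an obstruction, and its minimal vertices are labelled $1$ and $3$.

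\emph{The case $m=4$.} Rename $a_2,a_1,s,t,b_1,b_2,b_3$ as $1,\dots,7$, and use the extension $A\,4\,3\,6\,(57)$, whose maximal vertices are labelled $3,5,7$. Let
\[
K=(357)(46)(35)(24)(13)(24)(35)(46)(357).
\]
This heap is irreducible. Its only gaps with a single content are the first and last $3$-gaps and the middle $4$-gap. These give three disjoint chains labelled $343$, $434$ and $343$, so $K$ is FC. The sum of the $7$-gap and the first and last $3$-gaps has boundary $6^{(1)}+6^{(2)}+4^{(1)}+4^{(4)}$, and so does the sum of the first and last $5$-gaps. Hence $K$ is an obstruction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{circuits}, \ref{branch} and \ref{paths} provide a terminal heap in every case.
\end{proof}

\section{Classification of the graphs whose FC heaps are acyclic}

We now drop the assumptions made on $X$ in \S3.

\subsection{The additional graphs}

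\begin{proposition}\label{353}
If $X=[3,5,3]$, then every FC heap is acyclic over every field.
\end{proposition}

\begin{proof}
Let $E$ be a smallest counterexample. It is nontrivial, and it is irreducible by Lemma \ref{hlem}(i). Write $E=T_1T_2\cdots$, where each layer $T_i$ consists of the minimal vertices that remain after the earlier layers are removed. A vertex of $T_2$ covers two vertices of $T_1$. Using the symmetry of $X$, we may therefore assume that $T_1=(13)$ and $T_2=2$.

The words $121$, $212$, $343$ and $32323$ are not factors of $E$. Going up layer by layer, we find that either $T_3=3$ and $T_4=(24)$, or $E$ is a prefix of $(13)234$ or of $(13)2321$. In the latter cases $E$ has a greatest vertex and is not irreducible. So $T_3=3$ and $T_4=(24)$.

Take a nonzero $\xi\in\ker\partial_E$. Let $\alpha$ be the coefficient in $\xi$ of the gap beginning at $3^{(2)}$, and let $\beta$ be the coefficient of the gap beginning at $1^{(1)}$. If either gap does not exist, its coefficient is taken to be zero. The coefficient of $4^{(1)}$ in $\partial_E\xi$ is $\alpha$, and that of $2^{(2)}$ is $\alpha+\beta$. Hence $\beta=0$. The FC heap obtained by deleting the minimal vertex $1^{(1)}$ is therefore not acyclic, which contradicts the choice of $E$.
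\end{proof}

\begin{proposition}\label{cycles}
Let $X$ be a circuit of length $2q$ with no strong bond, where $q\ge3$ is odd. If $\operatorname{char}k\ne2$, then every FC heap is acyclic.
\end{proposition}

\begin{proof}
Number the pieces by $\mathbb Z/2q\mathbb Z$, and let $E$ be FC. We recall why each $i$-gap has exactly one content with each of the labels $i\pm1$ (see also \cite{BJN}). An $i$-gap with no content labelled $i-1$ encloses an $(i+1)$-gap with no content labelled $i$, and this cannot continue for ever. So, by symmetry, both labels occur in every $i$-gap. Neither occurs twice, as that would give an $(i\pm1)$-gap with no content labelled $i$.

Thus $\partial_E$ is the unsigned incidence map of a graph $G$ on the vertices of $E$, with one edge for each gap. Let $\phi$ be the partial map that sends the $(i-1)$-vertex of each $i$-gap to its $(i+1)$-vertex. It is injective, and it preserves the order on vertices with a given label. The components of $G$ are therefore paths and cycles of $\phi$.

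On a cycle, $\phi^q$ is an order-preserving permutation of the finite chain of vertices with any given label, so it is the identity. Every cycle therefore has the odd length $q$. In characteristic other than $2$, the unsigned incidence map of a path or an odd cycle is injective.
\end{proof}

\subsection{The borderline graphs}

\begin{lemma}\label{border}
Let $X$ be borderline.
\begin{enumerate}
\item[(i)] There is an irreducible FC heap that is not acyclic, unless $\operatorname{char}k\ne2$ and $X$ has type $\ti A_{4j+1}$.
\item[(ii)] We have $d_n\ge1$ for all $n\ge|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) in types $\ti B$ and $\ti D$, use Lemma \ref{three}(i). In types $\ti A_l$ and $\ti C_l$, let $T$ and $T'$ be the trivial heaps on the two classes of the bipartition of $X$, with $|T|\ge|T'|$. Then $TT'T$ is FC and irreducible. In type $\ti C_l$ it is not acyclic, because $|T|>|T'|$. In type $\ti A_l$ its map $\partial$ is the unsigned incidence map of a cycle of length $(l+1)/2$. This has a nonzero kernel if the length is even or the characteristic is $2$.

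For (ii) it is enough to find arbitrarily large dismantlable FC heaps, since each reduction removes one vertex. In type $\ti A$, take a word that runs round the circuit. In type $\ti C$, take one that runs back and forth from one end to the other. These heaps are FC by Lemma \ref{moves}, and they are dismantlable because they are chains.

In types $\ti B$ and $\ti D$, take $T_0T_1\cdots T_n$, where $T_j$ has one vertex in each column $C_i$ with $i\equiv j\pmod 2$, and the pieces of a two-piece column are used alternately. Only the gaps of the leaf on the strong bond in type $\ti B$ have fewer than two contents, so the heap is FC. Since $p$ is even, the lowest layer misses one of the end columns. Starting from that side, we can delete its vertices one at a time by reductions. We repeat this until one layer is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{hlem}(i) and Propositions \ref{353} and \ref{cycles} show that (iii) implies (i), and (i) clearly implies (ii). Suppose that (iii) fails. Then there is an irreducible FC heap $K$ with $h(K)\ge1$. If $X$ is borderline, this is Lemma \ref{border}(i). Otherwise it follows from Proposition \ref{key}, applied to the empty heap (see Remark \ref{empty}). By \eqref{powers}, the heaps $K^{[j]}$ violate (ii) with $\gamma=1/|K|$.
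\end{proof}

\section{The proportion of dismantlable heaps}

In \S\S5.1--5.2, $X$ is neither star reducible nor borderline.

\subsection{Bounded modifications}

We use Nadeau's theorem \cite[\S3]{N} that the words whose heaps are FC are recognized by a deterministic finite automaton.

\begin{proposition}\label{bounded}
There are an integer $N$ and a finite set $\VV$ of heaps with the following properties.
\begin{enumerate}
\item[(i)] Each $V\in\VV$ contains every piece, and $\RR(V)=\LL(K)$ for some obstruction $K$.
\item[(ii)] For any heap $E'$ and any $U,V\in\VV$, the heap $G=U^*E'V$ is irreducible, with $\LL(G)=\RR(U)$ and $\RR(G)=\RR(V)$.
\item[(iii)] Every FC heap $E$ with $|E|\ge2N$ can be written as $AE'A'$, where $|A|,|A'|\le N$ and $U^*E'V$ is FC for some $U,V\in\VV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the number of states of the automaton. For each state that is reached by an extendable word, choose one such word, and apply Proposition \ref{key} to it to obtain a heap $V$. Then $uV$ is FC for every word $u$ that reaches this state. Let $\VV$ be the set of these heaps $V$, so that (i) holds. Each $V$ is right irreducible and contains every piece at least twice, so every vertex of $U^*E'$ has at least two vertices of $V$ above it. This and the symmetric statement give (ii).

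Let $w$ be a word for $E$. Two of its $N+1$ longest initial segments, say $u$ and $uv$, reach the same state. All the words $uv^j$ are then accepted, so $u$ is extendable, and $uV$ is FC for some $V\in\VV$. Apply the same argument to the reverse of $uV$. The letters removed this time belong to $u$, because $|u|\ge N$. This proves (iii).
\end{proof}

\subsection{Heaps that avoid obstructions}

Let $\BB$ be the set of FC heaps that have no obstruction as a factor, and let $b_n$ count those with $n$ vertices. Put $F(\zeta)=\sum f_n\zeta^n$ and $B(\zeta)=\sum b_n\zeta^n$, and let $\rho$ be the radius of convergence of $F$. By Remark \ref{empty}, $1/|P|\le\rho\le1$. Both classes of heaps are closed under taking factors, so both sequences are submultiplicative. In particular, Fekete's lemma gives
\begin{equation}\label{fekete}
f_n\ge\rho^{-n}\quad\text{for all }n.
\end{equation}

The next proof adapts to heaps a concatenation argument that is familiar from the study of growth tightness in groups \cite{ACT}. For the corresponding phenomenon in formal languages, see \cite{CW}.

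\begin{proposition}\label{drop}
The series $B(\zeta)$ converges for some $\zeta>\rho$.
\end{proposition}

\begin{proof}
For $U,V\in\VV$, let $\BB_{U,V}$ be the set of $E\in\BB$ such that $U^*EV$ is FC, and let $B_{U,V}(\zeta)$ be its generating function. We first show that $B_{U,V}(\rho)<\infty$. We may assume that $\BB_{U,V}$ has an element $E_0$. Choose an obstruction $K$ with $\LL(K)=\RR(V)$, and put
\[
R=K\diamond K^*\diamond(U^*E_0V)^*,\qquad Z=V\diamond R\diamond U^*.
\]
By Lemma \ref{glue}, $R$ is an irreducible FC heap with $\LL(R)=\RR(V)$ and $\RR(R)=\RR(U)$. The heap $Z$ contains every piece and has $K$ as a factor.

Take any $E_1,\dots,E_j\in\BB_{U,V}$. By Lemma \ref{glue} again, the heap
\[
(U^*E_1V)\diamond R\diamond\dots\diamond(U^*E_jV)\diamond R\diamond(U^*E_0V)
\]
is FC, and hence so is its factor
\[
G=E_1\,Z\,E_2\,Z\cdots E_j\,Z.
\]
We bound the number of $j$-tuples that give the same $G$.

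By an \emph{occurrence} we mean an isomorphism of labelled posets from $Z$ onto a convex subset of $G$. If $s\sim t$, an occurrence sends the vertices of $Z$ labelled $s$ or $t$ to consecutive terms of the corresponding chain of $G$. Since $X$ is connected and $Z$ contains every piece, an occurrence is determined by the image of any one vertex.

Two vertices with equal or adjacent labels that lie in different factors $E_i$ have a vertex of a displayed copy of $Z$ between them. So an occurrence that misses all the displayed copies lies within one $E_i$. This is impossible, since $E_i\in\BB$. There are therefore at most $j|Z|^2$ occurrences.

The tuple can be recovered from $G$ and the set of displayed occurrences, by comparing each remaining vertex with the displayed vertices that have the same label. Hence at most $2^{j|Z|^2}$ tuples give the same $G$. For $0<\zeta<\rho$ it follows that
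\[
\bigl(\zeta^{|Z|}B_{U,V}(\zeta)\bigr)^j\le2^{j|Z|^2}F(\zeta)<\infty.
\]
Take $j$-th roots, let $j\to\infty$, and then let $\zeta$ increase to $\rho$. We obtain $B_{U,V}(\rho)\le2^{|Z|^2}\rho^{-|Z|}$.

By Proposition \ref{bounded}(iii), all but finitely many elements of $\BB$ have the form $AE'A'$, with $|A|,|A'|\le N$ and $E'$ in some $\BB_{U,V}$. So $B(\rho)<\infty$, and therefore $b_i\rho^i<1$ for some $i\ge1$. By submultiplicativity, $\limsup b_n^{1/n}\le b_i^{1/i}<1/\rho$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $X$ is borderline. For an irreducible affine group the sequence $f_n$ is ultimately periodic \cite{BJN}, and hence bounded. Take $K$ as in Lemma \ref{border}(i), with $k=\mathbb F_2$. The heaps $K^{[j]}$ include at least $\lfloor n/|K|\rfloor$ irreducible heaps with at most $n$ vertices, which proves (i). For $n\ge|K|$, some prefix of some $K^{[j]}$ has $n$ vertices and contains $K$, so it is not dismantlable. Together with Lemma \ref{border}(ii), this gives $1\le d_n\le f_n-1$ for large $n$, which proves (ii).

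Now suppose that $X$ is not borderline. Let $f(n)$ be the number of FC heaps with at most $n$ vertices, and let $g(n)$ be the number of these that are irreducible. Consider the map $E\mapsto U^*E'V$ given by Proposition \ref{bounded}(iii). The heap $E$ is determined by its image and the quadruple $(A,A',U,V)$. So there is an integer $C$ such that the map is at most $C$-to-one and adds at most $C$ vertices. Hence
\[
f(n)\le f(C)\,f(n-C)\le f(C)\bigl(f(2N)+C\,g(n)\bigr)
\]
for $n\ge C$. Since $f(n)\to\infty$, this proves (i).

Fix $\zeta>\rho$ with $B(\zeta)<\infty$. By Lemma \ref{obs} and \eqref{fekete},
\[
d_n/f_n\le b_n\rho^n\le B(\zeta)(\rho/\zeta)^n,
\]
which proves (iii).

For (iv), let $E$ be an FC heap with $n$ vertices. Read a word for $E$ from left to right, and make a cut whenever the current segment leaves $\BB$. This gives
\[
E=E_1s_1\,E_2s_2\cdots E_js_j\,E_{j+1},
\]
with $E_i\in\BB$, $s_i\in P$ and $E_is_i\notin\BB$. Since $X\ne[3,5,3]$, Lemma \ref{hlem}(iii) shows that $h(E)\ge j$ over every field. The number of heaps $E$ with a given value of $j$ is at most
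\[
\zeta^{-n}(|P|\zeta)^jB(\zeta)^{j+1}\le\zeta^{-n}C_1^{\,j+1},
\]
for a constant $C_1>1$. Choose $\epsilon>0$ with $C_1^{\epsilon}\rho<\zeta$. By \eqref{fekete}, the proportion of heaps with $j\le\epsilon n$ is at most $(n+1)C_1(C_1^\epsilon\rho/\zeta)^n$. Part (iv) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
If $X$ is star reducible, its irreducible FC heaps are trivial. Otherwise $f_n\ge1$ for all $n$, and by Theorem \ref{thmB}(i) the number in question is within a constant factor of $f_0+\dots+f_n$. By \cite[Theorem 1.2]{N}, the sequence $f_n$ is ultimately periodic if $X$ has finitely many FC heaps, is affine, or is $[7,3]$ or $[3,3,4,3,3]$, and it grows exponentially otherwise. The graph $[3,3,4,3,3]$ is star reducible, so the result follows.
\end{proof}

\section{Concluding remarks}

One may also ask when all acyclic heaps, whether FC or not, are dismantlable. It is stated in \cite[Theorem 2.4.4]{G1}, and recalled in \cite[Theorem 1.3.3(c)(ii)]{G2}, that this holds in every regular class. That statement is not used above, and it needs amending: in type $A_4$, the heap $(13)\,2\,3\,(24)$ is acyclic but admits no reduction. The answer is as follows.

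\begin{lastprop}
Every acyclic heap over $X$ is dismantlable if and only if $X$ is a complete graph, or a complete graph with one bond removed.
\end{lastprop}

\begin{proof}
There are four connected graphs with four nodes and at most four bonds, and each carries a nontrivial irreducible acyclic heap. For the path, take $(13)\,2\,3\,(24)$. For the square, take $(13)(24)$. Each of the other two has a piece $c$ with neighbours $a,y,z$, where $a$ is a leaf, and we take $(ay)\,c\,(az)$.

Suppose that $X$ is not complete and has none of these four as a full subgraph. Choose nonadjacent pieces $y,z$ with a common neighbour. For any common neighbour $c$, a fourth piece adjacent to one of $y,c,z$ is adjacent to all three. Since $X$ is connected, it follows that $y,z$ is the only nonadjacent pair.

Conversely, suppose that $X$ has at most one nonadjacent pair, and let $E$ be a smallest acyclic heap that is not dismantlable. Every gap of $E$ has a content, so $E$ is irreducible by Lemma \ref{hlem}(i). As $E$ is nontrivial, it must have the form $(yz)E'(yz)$, where $y,z$ is the nonadjacent pair. The sum of all the $y$-gaps then has the same boundary as the sum of all the $z$-gaps, which is a contradiction.
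\end{proof}

The proofs of the results on Kazhdan--Lusztig bases in \cite{G3} use star reducibility as well as acyclicity. We have not determined which of those results extend to the additional graphs $[3,5,3]$ and $\ti A_{4j+1}$ of Theorem \ref{thmA}.

\end{document}
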